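\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A linear proof of Iacobelli's stability estimate]{A linear proof of Iacobelli's stability estimate\\ for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iacobelli's $W_2$-stability estimate \cite{Iac} for solutions of the Vlasov-Poisson system with bounded density, including its dependence on the Debye length.
It consists of a pointwise bound on the Coulomb kernel, the Cauchy-Schwarz inequality, and the linear Gronwall lemma. It uses neither Loeper's $H^{-1}$ inequality nor an implicitly defined distance.
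\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
Two solutions of a Vlasov equation can be compared by coupling their initial data and letting the coupling move with the characteristics. For Lipschitz interaction forces this is Dobrushin's method \cite{Dob}, and it ends with a linear Gronwall inequality.

For the Coulomb force and bounded spatial densities, Loeper \cite{Loep} obtained stability in the $2$-Wasserstein distance. His argument keeps two solutions at initial distance $\eta\ll1$ close for a time of order $\log|\log\eta|$. Iacobelli \cite[Theorem 3.1]{Iac} extended this time to $|\log\eta|^{1/2}$. As a consequence, she could replace the doubly exponential smallness required in \cite{HKI} for the quasi-neutral limit by exponential smallness. In the $1$-Wasserstein distance, the same time scale had been reached by Holding and Miot \cite{HM} through a nonlinear second-order differential inequality; see also \cite{CISS}.

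The proof in \cite{Iac} splits the difference of the forces into two terms. One is bounded by Loeper's inequality between the $H^{-1}$ norm and $W_2$, which rests on optimal transport maps and on density bounds along displacement interpolation. The other is bounded by the log-Lipschitz estimate for the field and Jensen's inequality. Positions are then given a weight that depends on the weighted distance itself. One must show that this implicit quantity exists and can be differentiated, solve a nonlinear differential inequality, and check that the solution stays in the range where that inequality is valid. The extensions in \cite{IJ,JR} build on this scheme. So does the shortest account known to us, the sketch in \cite[Section 3.1]{IL}.

The purpose of this note is to show that the theorem follows from a linear argument of Dobrushin's type, in which all parameters are constants fixed at the start.

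\subsection{Definitions and main results}
Let $d\ge1$ and $\T^d=\R^d/\mathbb Z^d$. For $x\in\T^d$, we write $|x|$ for the distance from $x$ to the origin. The letter $C$ denotes constants that depend only on $d$.

\begin{defin}
For $1\le p<\infty$ and probability measures $\mu,\nu$ on $\T^d\times\R^d$, set
$$
W_p(\mu,\nu)^p:=\min_{\pi}\int\big(|x-y|^p+|v-w|^p\big)\,d\pi(x,v,y,w),
$$
where $\pi$ runs over the \emph{couplings} of $\mu$ and $\nu$, that is, the probability measures on $(\T^d\times\R^d)^2$ with these two marginals.
\end{defin}

Iacobelli's estimate is stated as Theorem~\ref{thm:main} below. Our proof has two steps.

\smallskip
\noindent{\bf (1) A linear bound for the force.}
For every $r>0$, the Coulomb kernel $K$ satisfies
$$
|K(a)-K(b)|\le\big(|a-b|+r\big)\big(h_r(a)+h_r(b)\big),\qquad \|h_r\|_{L^1}\le C\log(1+1/r).
$$
By Cauchy-Schwarz, the whole difference of the forces is then at most a multiple of $\log(1+1/r)(D+r)$, where $D$ is the $L^2$ distance between the coupled positions.

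\smallskip
\noindent{\bf (2) A Gronwall estimate with a constant weight.}
If $P$ is the $L^2$ distance between the coupled velocities, then $\lambda(D+r)+P$ satisfies a linear integral inequality for every constant $\lambda\ge1$. No smallness is needed. The theorem follows by taking $r$ equal to the initial distance and, when the Debye length is $1$, $\lambda\simeq|\log r|^{1/2}$.

\begin{remark}
Both steps have close antecedents in the theory of mean-field limits.
\begin{itemize}
\item The force bound, Lemma~\ref{lem:force}, is a periodic variant of an estimate of Carrillo, Choi and Salem \cite[Proposition 3.1]{CCS}. They already use two copies of the coupling, pointwise kernel bounds like those of Hauray \cite{Hau}, a free radius $r$, and H\"older's inequality. The inequality displayed in (1) replaces their decomposition into near and far regions.
\item A constant weight of size $|\log r|^{1/2}$ on the positions was introduced by Lazarovici and Pickl \cite{LP,Laz} for forces cut off at scale $r$; see also \cite[Proposition 3.2]{CCS}. Trading a log-Lipschitz modulus for a family of affine bounds is a classical device for the $2$D Euler equations \cite[Chapter 2]{MP}.
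\end{itemize}
Our contribution is to apply these ideas to the force without cut-off, with $r$ tied to the initial distance, and to observe that this gives the full theorem of \cite{Iac}. None of the estimates mentioned so far is assumed in the proof.
\end{remark}

Section~\ref{sec:main} contains the statement and its proof. Section~\ref{sec:gen} records some by-products.

\section{The stability estimate for Vlasov-Poisson revisited}\label{sec:main}

\subsection{The Vlasov-Poisson system}
With Debye length $\eps\in(0,1]$, the system on $\T^d\times\R^d$ is
\begin{equation}\label{eq:VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\nabla U,\qquad -\eps^2\Delta U=\rho-1,\qquad \rho=\int_{\R^d}f\,dv.
\end{equation}
As usual, a weak solution is a weakly continuous curve of probability measures that solves \eqref{eq:VP} in the sense of distributions. Throughout this section, $f_1,f_2$ are weak solutions on $[0,T]$, with densities $\rho_i$ and fields $E_i$, such that
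$$
A(t):=\|\rho_1(t)\|_{L^\infty(\T^d)}+\|\rho_2(t)\|_{L^\infty(\T^d)}\in L^1([0,T]).
$$
The densities have mass one, so $A\ge2$. We set $\eta:=W_2(f_1(0),f_2(0))$.

We have $E_i=\eps^{-2}K*\rho_i$, where $K=-\nabla G$ and $-\Delta G=\delta_0-1$ on $\T^d$. The function $G$ is smooth away from the origin. Near the origin, its difference with the Euclidean fundamental solution has constant Laplacian, and is therefore smooth. Hence
\begin{equation}\label{eq:K}
|K(x)|\le C|x|^{1-d},\qquad|\nabla K(x)|\le C|x|^{-d}\qquad\text{for }x\in\T^d\setminus\{0\}.
\end{equation}
These are the only properties of $K$ that we use.

\subsection{The stability estimate}

\begin{theorem}[{Iacobelli \cite[Theorem 3.1]{Iac}}]\label{thm:main}
Set
$$
L:=\left|\log\left(\eps^{-2}\eta^2\left|\log\left(\tfrac12\eps^{-2}\eta^2\right)\right|\right)\right|,
$$
with $L=+\infty$ if $\eta=0$. For a universal constant $c_0>0$ and a constant $C_d>0$ depending only on $d$, the conditions $\eta\le c_0\eps$ and
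\begin{equation}\label{eq:hyp}
\sqrt L\ge\frac{C_d}{\eps}\int_0^TA(s)\,ds+\sqrt{\left|\log\left(\frac\eps e\right)\right|}
\end{equation}
imply
$$
W_2(f_1(t),f_2(t))^2\le2\exp\left[-\left(\sqrt L-\frac{C_d}{\eps}\int_0^tA(s)\,ds\right)^2\right]\qquad\text{for all }t\in[0,T].
$$
\end{theorem}

We prove this with $c_0=e^{-9}$ and without the factor $2$. It is a consequence of the following estimate, which has two free parameters and no smallness assumption.

\begin{prop}\label{prop:linear}
There is a constant $\kappa_d$, depending only on $d$, such that for all $\lambda\ge1$, all $r>0$ with $r\ge\eta$, and all $t\in[0,T]$,
\begin{equation}\label{eq:linear}
W_2(f_1(t),f_2(t))\le3\lambda r\,\exp\left(\lambda t+\frac{\kappa_d\log(1+1/r)}{\eps^2\lambda}\int_0^tA(s)\,ds\right).
\end{equation}
\end{prop}

We begin with the choice of parameters that gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
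If $\eta=0$, take $\lambda=\sqrt{\log(1+1/r)}$ in \eqref{eq:linear} and let $r\to0$. Since $r=(e^{\lambda^2}-1)^{-1}$ and the exponent is linear in $\lambda$, we get $f_1=f_2$.

Suppose now that $0<\theta:=\eta/\eps\le e^{-9}$, and let $\ell:=\log(2/\theta^2)$, so that $L=|\log(\theta^2\ell)|$. From $1\le\ell\le1/\theta$ we get $\theta^2\le\theta^2\ell\le\theta$, and hence
$$
\theta^2\ell=e^{-L},\qquad 9\le\log(1/\theta)\le L\le\ell .
$$
Choose
$$
r:=\eta,\qquad\lambda:=\frac{\sqrt L}{3\eps}\ge1 .
$$
Then $(3\lambda r)^2=\theta^2L\le e^{-L}$. Also, \eqref{eq:hyp} gives $\log(e/\eps)\le L$, so
$$
\log(1+1/r)\le\log(e/\eta)=\log(e/\eps)+\log(1/\theta)\le2L .
$$
Set $C_d:=1+12\kappa_d$ and $I(t):=\frac{C_d}\eps\int_0^tA(s)\,ds$. Squaring \eqref{eq:linear} and using $t\le\int_0^tA(s)\,ds$, we find
$$
W_2(f_1(t),f_2(t))^2\le e^{-L+\sqrt L\,I(t)}=e^{-\sqrt L\,(\sqrt L-I(t))}\le e^{-(\sqrt L-I(t))^2}.
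$$
The last step holds because $0\le I(t)\le\sqrt L$, by \eqref{eq:hyp}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}
The first lemma merges the two bounds in \eqref{eq:K} into one.

\begin{lemma}\label{lem:kernel}
For every $r>0$ there is an even function $h_r\ge0$ on $\T^d$ such that $\|h_r\|_{L^1}\le C\log(1+1/r)$ and
\begin{equation}\label{eq:kernel}
|K(a)-K(b)|\le\big(|a-b|+r\big)\big(h_r(a)+h_r(b)\big)\qquad\text{for all }a,b\in\T^d\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|a|\le|b|$. If $|a-b|\ge|a|/2$, use the bound on $K$ at $a$ and at $b$. Otherwise, use the bound on $\nabla K$ along a shortest segment from $a$ to $b$, which stays at distance at least $|a|/2$ from the origin. In both cases,
$$
|K(a)-K(b)|\le C|a|^{1-d}\min\left\{\frac{|a-b|}{|a|},1\right\}\le C|a|^{1-d}\,\frac{|a-b|+r}{|a|+r},
$$
because the last fraction lies between $|a-b|/|a|$ and $1$. So \eqref{eq:kernel} holds with $h_r(x):=C|x|^{1-d}/(|x|+r)$. In polar coordinates,
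\[
\|h_r\|_{L^1}\le C\int_0^{\sqrt d}\frac{ds}{s+r}\le C\log(1+1/r).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:force}
Let $(\Omega,\pi)$ be a probability space, and let $X_1,X_2:\Omega\to\T^d$ have laws with bounded densities $\rho_1,\rho_2$. Then, for every $r>0$, the function $F:=(K*\rho_1)(X_1)-(K*\rho_2)(X_2)$ satisfies
$$
\|F\|_{L^2(\pi)}\le\kappa_d\big(\|\rho_1\|_{L^\infty}+\|\rho_2\|_{L^\infty}\big)\log(1+1/r)\,\big(\|X_1-X_2\|_{L^2(\pi)}+r\big),
$$
where $\kappa_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Unprimed functions are evaluated at $\omega\in\Omega$ and primed ones at $\omega'\in\Omega$, and $d\pi'$ stands for $d\pi(\omega')$. Set
$$
u:=|X_1-X_2|+r,\qquad k(\omega,\omega'):=h_r(X_1-X_1')+h_r(X_2-X_2').
$$
The kernel $k$ is symmetric, and for every $\omega$
$$
\int k\,d\pi'=(h_r*\rho_1)(X_1)+(h_r*\rho_2)(X_2)\le M:=\big(\|\rho_1\|_{L^\infty}+\|\rho_2\|_{L^\infty}\big)\|h_r\|_{L^1}.
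$$
The points $a=X_1-X_1'$ and $b=X_2-X_2'$ are nonzero for almost every $\omega'$, and $|a-b|+r\le u+u'$. So \eqref{eq:kernel} gives
$$
|F|=\left|\int\big[K(X_1-X_1')-K(X_2-X_2')\big]\,d\pi'\right|\le\int k\,(u+u')\,d\pi'.
$$
As in Schur's test, Cauchy-Schwarz and the symmetry of $k$ yield
\begin{equation}\label{eq:schur}
\int|F|^2\,d\pi\le M\iint k\,(u+u')^2\,d\pi'\,d\pi\le4M\iint k\,u^2\,d\pi'\,d\pi\le4M^2\int u^2\,d\pi .
\end{equation}
Thus $\|F\|_{L^2(\pi)}\le2M\big(\|X_1-X_2\|_{L^2(\pi)}+r\big)$, and we conclude with the bound on $\|h_r\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
As in \cite{Loep,Iac}, we use the standard fact that $f_i(t)$ is the image of $f_i(0)$ under the characteristic flow
\begin{equation}\label{eq:char}
\dot X_i=V_i,\qquad\dot V_i=\eps^{-2}(K*\rho_i(t))(X_i);
\end{equation}
its justification is recalled in Remark~\ref{rem:flow}. Let $\pi$ be an optimal coupling of $f_1(0)$ and $f_2(0)$. For $\omega=(x,v,y,w)$, start $(X_1,V_1)$ from $(x,v)$ and $(X_2,V_2)$ from $(y,w)$. Under $\pi$, the pair $(X_i(t),V_i(t))$ has law $f_i(t)$. Therefore the quantities
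$$
D(t):=\|X_1(t)-X_2(t)\|_{L^2(\pi)},\qquad P(t):=\|V_1(t)-V_2(t)\|_{L^2(\pi)}
$$
satisfy $W_2(f_1(t),f_2(t))\le D(t)+P(t)$ and $D(0),P(0)\le\eta\le r$.

Integrate \eqref{eq:char} in time. Minkowski's inequality and Lemma~\ref{lem:force} give
\begin{align*}
D(t)&\le D(0)+\int_0^tP(s)\,ds,\\
P(t)&\le P(0)+\frac{\kappa_d\log(1+1/r)}{\eps^2}\int_0^tA(s)\big(D(s)+r\big)\,ds .
\end{align*}
Since $D\le\sqrt d$, the second line shows that $P$ is bounded on $[0,T]$. Hence
$$
Q:=\lambda(D+r)+P
$$
is bounded. Using $P\le Q$ and $D+r\le Q/\lambda$, we obtain
$$
Q(t)\le Q(0)+\int_0^t\left(\lambda+\frac{\kappa_d\log(1+1/r)}{\eps^2\lambda}A(s)\right)Q(s)\,ds .
$$
As $\lambda\ge1$, we have $Q(0)\le3\lambda r$ and $W_2(f_1(t),f_2(t))\le Q(t)$. Gronwall's lemma now gives \eqref{eq:linear}.
\end{proof}

\begin{remark}[Weak solutions follow the characteristics]\label{rem:flow}
We have $\|E_i(t)\|_{L^\infty}\le\eps^{-2}\|K\|_{L^1}A(t)$. For $x\ne y$, apply \eqref{eq:kernel} with $a=x-z$, $b=y-z$, $r=|x-y|$, and integrate against $\rho_i(t,z)\,dz$:
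$$
|E_i(t,x)-E_i(t,y)|\le C\eps^{-2}A(t)\,|x-y|\log\big(1+1/|x-y|\big).
$$
Since $A\in L^1$, the theorems of Carath\'eodory and Osgood give exactly one solution of \eqref{eq:char} on $[0,T]$ from each initial point.

We combine this with the superposition principle for the linear continuity equation \cite[Section 3]{AC}, which reads as follows. Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\R^n$ solving $\partial_t\mu+\operatorname{div}(\mathbf b\,\mu)=0$, where $\mathbf b$ is Borel and $\int_0^T\!\int\frac{|\mathbf b(t,z)|}{1+|z|}\,d\mu_t(z)\,dt<\infty$. Then there is a probability measure on the integral curves of $\mathbf b$ whose marginal at each time $t$ is $\mu_t$.

Embed $\T^d\times\R^d$ as a closed submanifold of $\R^{2d}\times\R^d$, and apply this to $\mu_t=f_i(t)$ and $\mathbf b=(v,E_i)$, extended by zero. The integrability condition follows from the bound on $E_i$. Almost every curve lies in the submanifold at all rational times, hence at all times, and so solves \eqref{eq:char}. By uniqueness of the characteristics, $f_i(t)$ is the image of $f_i(0)$ under the flow.
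\end{remark}

\section{Summary and generalizations}\label{sec:gen}

Adding $r$ to the distance between the positions fixes the logarithmic loss at the value $\log(1+1/r)$. Nothing essential is lost by doing so: distances below the initial one need not be resolved, and above it the logarithm only decreases. This is why the weight does not have to follow the solution. The same argument has three further consequences.

\begin{itemize}
\item[(i)] \emph{Other exponents.} Proposition~\ref{prop:linear} holds with $W_p$ in place of $W_2$ (also in the definition of $\eta$) for every $1\le p<\infty$, with the same constant $\kappa_d$. Indeed, H\"older's inequality replaces \eqref{eq:schur} by
$$
\int|F|^p\,d\pi\le M^{p-1}\iint k\,(u+u')^p\,d\pi'\,d\pi\le(2M)^p\int u^p\,d\pi,
$$
and the rest of the proof is unchanged, with $L^p$ norms. Estimates in $W_p$ were obtained in \cite{IJ} from an $L^p$ version of Loeper's inequality.

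\smallskip
\item[(ii)] \emph{Dependence on the density.} Suppose $0<\eta\le1/2$ and fix $t\in(0,T]$. Then \eqref{eq:linear} with $r=\eta$ gives
$$
W_2(f_1(t),f_2(t))\le3\lambda\eta\,e^{(1+\kappa_d)\lambda t}\qquad\text{for }\lambda=\frac1\eps\left(\frac{\log(1+1/\eta)}{t}\int_0^tA(s)\,ds\right)^{1/2}.
$$
So the exponent involves only the square root of the density bound. A square-root dependence also appears in the semiclassical estimate of \cite{IL}.

\smallskip
\item[(iii)] \emph{Lipschitz forces.} The other stability estimate of \cite{Iac} concerns the field $K*\rho$ with a $B$-Lipschitz kernel $K$. Define $D$ and $P$ with $L^1$ norms and a $W_1$-optimal coupling. Then $D(t)\le D(0)+\int_0^tP$ and $P(t)\le P(0)+2B\int_0^tD$. Let $S:=D+P$. Adding the two inequalities gives $S(t)\le S(0)+(1+2B)\int_0^tS$. Inserting the second into the first before adding gives $S(t)\le(1+t)\big(S(0)+2B\int_0^tS\big)$. By Gronwall's lemma,
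$$
W_1(f_1(t),f_2(t))\le\min\left\{(1+t)e^{B((1+t)^2-1)},\,e^{(1+2B)t}\right\}W_1(f_1(0),f_2(0)).
$$
The same computation works on $\R^d$. It implies \cite[Theorem 2.1]{Iac}, where the first exponent is the larger quantity $\frac23B((1+t)^3-1)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AC} L. Ambrosio and G. Crippa, Continuity equations and ODE flows with non-smooth velocity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 1191--1244.

\bibitem{CCS} J. A. Carrillo, Y.-P. Choi and S. Salem, Propagation of chaos for the Vlasov-Poisson-Fokker-Planck equation with a polynomial cut-off, \emph{Commun. Contemp. Math.} 21 (2019). Numbering as in arXiv:1802.01929.

\bibitem{CISS} G. Crippa, M. Inversi, C. Saffirio and G. Stefani, Existence and stability of weak solutions of the Vlasov-Poisson system in localised Yudovich spaces, \emph{Nonlinearity} 37 (2024), 095015.

\bibitem{Dob} R. L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13 (1979), 115--123.

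\bibitem{HKI} D. Han-Kwan and M. Iacobelli, Quasineutral limit for Vlasov-Poisson via Wasserstein stability estimates in higher dimension, \emph{J. Differential Equations} 263 (2017), 1--25.

\bibitem{Hau} M. Hauray, Wasserstein distances for vortices approximation of Euler-type equations, \emph{Math. Models Methods Appl. Sci.} 19 (2009), 1357--1384.

\bibitem{HM} T. Holding and E. Miot, Uniqueness and stability for the Vlasov-Poisson system with spatial density in Orlicz spaces, arXiv:1703.03046.

\bibitem{Iac} M. Iacobelli, A new perspective on Wasserstein distances for kinetic problems, \emph{Arch. Ration. Mech. Anal.} 244 (2022), 27--50.

\bibitem{IJ} M. Iacobelli and J. Junn\'e, Stability estimates for the Vlasov-Poisson system in $p$-kinetic Wasserstein distances, arXiv:2212.09293.

\bibitem{IL} M. Iacobelli and L. Lafleche, Enhanced stability in quantum optimal transport pseudometrics: from Hartree to Vlasov-Poisson, arXiv:2401.05773.

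\bibitem{JR} J. Junn\'e and A. Rege, Stability estimates in kinetic Wasserstein distances for the Vlasov-Poisson system with Yudovich density, arXiv:2503.07122.

\bibitem{Laz} D. Lazarovici, The Vlasov-Poisson dynamics as the mean field limit of extended charges, \emph{Comm. Math. Phys.} 347 (2016), 271--289.

\bibitem{LP} D. Lazarovici and P. Pickl, A mean field limit for the Vlasov-Poisson system, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231.

\bibitem{Loep} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, New York, 1994.

\end{thebibliography}

\end{document}
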